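\documentclass{llncs}

\usepackage{amsmath}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\floatname{algorithm}{Listing}

\begin{document}

\title{Optimal Star Embeddings by Squaring and Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein and Wortman that a
minimum-dilation star for an $n$-point metric space can be found in
$O(n^3\log^2 n)$ time. Our algorithm computes no lower envelopes, and it
produces the star together with its dilation. Its only outside subroutine
finds the median of a list of numbers. Finding medians by sorting gives the
original bound; finding them in linear time improves it to $O(n^3\log n)$.
The same bounds hold for parametric negative cycle detection.
\end{abstract}

\section{Introduction}

Let $(S,d)$ be a metric space with $n\ge 2$ points. A \emph{star} on $S$
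joins each $v\in S$ to a new hub by an edge of length $c_v\ge 0$, in such a
way that $c_u+c_v\ge d(u,v)$ for all $u$ and $v$. Its \emph{dilation} is
\[ \max_{u\ne v}\frac{c_u+c_v}{d(u,v)}. \]
Eppstein and Wortman~\cite{EW} proved that a star of minimum dilation can be
constructed from the distance matrix in $O(n^3\log^2 n)$ time. Here we
simplify their proof and remove a logarithmic factor from the bound. Like
theirs, our algorithm is deterministic and exact, and its time is measured in
arithmetic operations and comparisons. It draws on three lines of earlier
work:

\smallskip\noindent
{\bf Parametric shortest paths.} Eppstein and Wortman reduce the problem to
finding the least $\lambda$ at which a graph with weights linear in $\lambda$
has no negative cycle. We use their reduction and reprove it in
Lemma~\ref{lem:reduction}. The resulting problem is essentially that of the
minimum cost-to-time ratio cycle. Megiddo~\cite{MegPar} solved the latter by
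repeatedly squaring the weight matrix while narrowing an interval around the
optimum, an outline that both \cite{EW} and the present paper follow. With
Cole's refinement~\cite{Cole}, Megiddo's method takes
$O(n^3\log n+mn\log^2 n)$ time on $m$ edges (see~\cite{BHK}), which is again
$O(n^3\log^2 n)$ for dense graphs. Bringmann, Hansen, and
Krinninger~\cite{BHK} obtain the asymptotically better bound
$n^3/2^{\Omega(\sqrt{\log n})}$, at the price of bringing in fast matrix
multiplication.

\smallskip\noindent
{\bf Prune and search.} Megiddo~\cite{MegLP} and Dyer~\cite{Dyer} solve
two-variable linear programs by pairing up lines, testing the median crossing
point, and discarding one line from each of half the pairs.
Zemel~\cite{Zemel} treats many families of lines at once in this way. We
apply the same step to families of parallel edges.

\smallskip\noindent
{\bf Tests that get cheaper.} In Frederickson's algorithms for partitioning
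paths and trees~\cite{Fred,FZ}, what a parametric search has already learned
is used to speed up its later tests. Fern\'andez-Baca and Slutzki~\cite{FBS}
do likewise for graphs of bounded treewidth. In our setting, each squaring
halves the number of relaxation rounds that a test needs.

\smallskip
After each squaring, the algorithm of~\cite{EW} constructs a lower envelope
for every pair of vertices, sorts the breakpoints of all the envelopes, runs
a binary search on them with a negative cycle detector, and cuts each
envelope back to one line. It then obtains the optimal dilation $\lambda^*$
from the diagonal of the last matrix, and the star from a further shortest
path computation.

We instead follow a single vector $p_\lambda$ of walk weights, which encodes
a star of dilation at most $\lambda$ whenever such a star exists. To test a
value of $\lambda$, we evaluate this vector and check it against the
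constraints. The vector is represented by a graph, which we simplify by two
operations, squaring and deleting a dominated parallel edge, until each
coordinate is one linear function of $\lambda$. What remains is a linear
program in one variable, whose solution gives both $\lambda^*$ and the star.
Thus one invariant justifies the tests, the computation of $\lambda^*$, and
the output, and no piecewise linear function is ever constructed.

\section{Formulation as a Linear Program}

\begin{definition}
The linear program $\mathcal{L}$ has variables $\lambda$ and $c_v$ for
$v\in S$, and minimizes $\lambda$ subject to
\begin{align}
c_u+c_v &\ge d(u,v) && \text{for all } u,v\in S, \label{eq:lower}\\
c_u+c_v &\le \lambda\, d(u,v) && \text{for all distinct } u,v\in S.
\label{eq:upper}
\end{align}
\end{definition}

The case $u=v$ of \eqref{eq:lower} says that $c_v\ge 0$. So the constraints
hold exactly when $c$ is a star of dilation at most $\lambda$. They force
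$\lambda\ge 1$, and they are satisfied when every $c_v$ equals the diameter
of $S$ and $\lambda$ is large. Hence $\mathcal{L}$ attains its minimum
$\lambda^*$, which is the optimal dilation.

\section{Reduction to Parametric Potentials}

\begin{definition}
A \emph{$\lambda$-graph} $G$ is a directed graph, with at most one edge for
each ordered pair of vertices, in which each edge $e$ has a weight
$w_e(\lambda)=m_e\lambda+b_e$ with $m_e\ge 0$. A \emph{potential for
$\lambda$} is a real function $p$ on the vertices such that
\begin{equation}\label{eq:potential}
p(v)\le p(u)+w_e(\lambda)\qquad\text{for every edge $e=(u,v)$ of $G$.}
\end{equation}
We call $\lambda$ \emph{feasible} if it has a potential.
\end{definition}

Since $m_e\ge 0$, any value larger than a feasible value is feasible.

\begin{definition}
The $\lambda$-graph $G_S$ has two vertices $v^+$ and $v^-$ for each $v\in S$.
Its edges are $(u^+,v^-)$, of weight $-d(u,v)$, for all $u,v$, and
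$(v^-,u^+)$, of weight $\lambda\,d(u,v)$, for all $u\ne v$.
\end{definition}

\begin{lemma}\label{lem:reduction}
If $c$ is a star of dilation at most $\lambda$, then $p(v^\pm)=\pm c_v$ is a
potential for $\lambda$ in $G_S$. Conversely, if $p$ is any potential for
$\lambda$ in $G_S$, then $c_v=(p(v^+)-p(v^-))/2$ is a star of dilation at
most $\lambda$.
\end{lemma}

\begin{proof}
For $G_S$, the inequalities \eqref{eq:potential} are \eqref{eq:lower} and
\eqref{eq:upper} with $p(u^+)-p(v^-)$ in place of $c_u+c_v$. This gives the
first claim. In the second, $c_u+c_v$ is the average of $p(u^+)-p(v^-)$ and
$p(v^+)-p(u^-)$, and both satisfy the required bounds because $d$ is
symmetric. \qed
\end{proof}

In any $\lambda$-graph, it suffices to try one candidate for a potential,
namely the one produced by the Bellman--Ford recurrence~\cite{Bellman}.

\begin{definition}
Given a $\lambda$-graph $G$, form $G'$ by adding a vertex $s$ with an edge of
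weight zero to every vertex, including a loop at $s$. Let $N$ be the least
power of two that is at least the number of vertices of $G'$. For each vertex
$v$ of $G$, let $p_\lambda(v)$ be the least weight, at $\lambda$, of a walk
in $G'$ from $s$ to $v$ with exactly $N$ edges.
\end{definition}

Walks may repeat vertices and edges. Thanks to the loop at $s$, the number
$p_\lambda(v)$ is finite for every $\lambda$, feasible or not.

\begin{lemma}\label{lem:candidate}
The following are equivalent: (a) $\lambda$ is feasible; (b) $G$ has no cycle
of negative weight at $\lambda$; (c) $p_\lambda$ is a potential for
$\lambda$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:potential} around a cycle shows that (a) implies (b), and
(c) implies (a) by definition. Assume (b), so that $G'$ has no negative cycle
either, and let $e=(u,v)$ be an edge of $G$. Append $e$ to a lightest
$N$-edge walk from $s$ to $u$. The result has $N+1$ edges, so it contains a
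cycle. Cut the cycle out, and prepend loops at $s$ until there are $N$ edges.
The weight does not increase, so
$p_\lambda(v)\le p_\lambda(u)+w_e(\lambda)$. \qed
\end{proof}

\section{Searching by Squaring and Pruning}

Let $G$ be any $\lambda$-graph with $O(n)$ vertices that has a least feasible
value $\lambda^*$. We seek a closed interval $I$ that contains $\lambda^*$
and on which $p_\lambda$ is linear. During the search, $p_\lambda$ is
represented by a directed multigraph $H$ on the vertices of $G'$, whose edge
weights are linear functions of $\lambda$.

A \emph{bundle} is the set of all edges of $H$ from one given vertex to
another (possibly the same), provided that this set is nonempty. We store
each bundle as a list. The \emph{square} of $H$ has a separate edge from $u$
to $v$ for each two-edge walk from $u$ to $v$ in $H$, with the weight of that
walk.

Given two edges of a bundle, take the value of $\lambda$ at which their
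weights cross, or $0$ if their slopes are equal. The point $t$ of $I$ nearest
to this value is the \emph{split point} of the pair. On any subinterval of
$I$ that does not have $t$ in its interior, one of the two edges is
\emph{dominated}: it is at least as heavy as the other throughout the
subinterval. Listing~\ref{alg:main} gives the algorithm.

\begin{algorithm}[t]
\caption{Computing $\lambda^*$ and a potential for it.}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $H=G'$, $k=N$, and $I=(-\infty,+\infty)$.
\WHILE{$k>1$}
  \STATE Replace $H$ by its square, and $k$ by $k/2$. \label{line:square}
  \WHILE{some bundle has more than one edge}
    \STATE Divide each bundle into disjoint pairs, with at most one edge left
      over. Let $\mu$ be the median of the split points of all the pairs.
    \STATE Compute $p_\mu$ from $H$. If it is a potential for $\mu$ in $G$,
      replace $I$ by $I\cap(-\infty,\mu]$; otherwise replace $I$ by
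      $I\cap[\mu,+\infty)$. \label{line:test}
    \STATE From each pair whose split point is not interior to $I$, delete
      one edge that is dominated on $I$. \label{line:prune}
  \ENDWHILE
\ENDWHILE
\STATE {\bf Return} the least $\lambda\in I$ for which $p_\lambda$ satisfies
  \eqref{eq:potential}, together with $p_\lambda$. \label{line:return}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
At all times $\lambda^*\in I$, and for every $\lambda\in I$ and every vertex
$v$ of $G$, the least weight of a $k$-edge walk from $s$ to $v$ in $H$ is
$p_\lambda(v)$.
\end{lemma}

\begin{proof}
This holds initially by definition. Line~\ref{line:square} preserves it,
because the $k$-edge walks of $H$ correspond to the $(k/2)$-edge walks of its
square, with the same ends and weights. In line~\ref{line:test} we have
$\mu\in I$, so $H$ does determine $p_\mu$. By Lemma~\ref{lem:candidate} the
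test succeeds exactly when $\mu\ge\lambda^*$, so $\lambda^*$ remains in $I$.
Finally, a walk that uses an edge deleted in line~\ref{line:prune} can use
its partner instead, at no greater weight for any $\lambda\in I$. \qed
\end{proof}

To bound the time, we use the fact that the median (the
$\lceil q/2\rceil$th smallest) of $q$ numbers can be found deterministically
in $O(q)$ time~\cite{BFPRT}.

\begin{lemma}\label{lem:time}
An iteration of the outer loop takes $O(n^3+kn^2\log n)$ time.
\end{lemma}

\begin{proof}
When the iteration begins, each bundle is a single edge. So the square has
$O(n^3)$ edges and can be built in $O(n^3)$ time.

Consider a pass through the inner loop, and let $x$ be the number of edges of
$H$ minus the number of bundles. A bundle of $r$ edges supplies
$\lfloor r/2\rfloor\ge(r-1)/2$ pairs, so there are at least $x/2$ pairs. At
least half of the split points are $\le\mu$ and at least half are $\ge\mu$.
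Whichever way the test goes, at least half of the pairs therefore lose an
edge. No bundle disappears, so $x$ drops to at most $3x/4$. It follows that
there are $O(\log n)$ passes, and that their values of $x$ sum to $O(n^3)$.

To compute $p_\mu$, scan the $x+O(n^2)$ edges of $H$ to find the least weight
$M(u,v)$, at $\mu$, of an edge from $u$ to $v$ (or $+\infty$ if there is
none). Put $f_0(s)=0$ and $f_0(v)=+\infty$ for $v\ne s$, and iterate
\[ f_{j+1}(v)=\min_u\,\bigl(f_j(u)+M(u,v)\bigr). \]
By Lemma~\ref{lem:invariant}, $f_k(v)=p_\mu(v)$ for each vertex $v$ of $G$.
Each of the $k$ rounds takes $O(n^2)$ time, as does checking
\eqref{eq:potential}. Pairing, finding the median, and deleting take
$O(x+n^2)$ time. A pass thus costs $O(x+kn^2)$, and summing over the passes
gives the bound. \qed
\end{proof}

\begin{theorem}\label{thm:search}
Listing~\ref{alg:main} finds $\lambda^*$, the least value at which $G$ has no
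negative cycle, and a potential for $\lambda^*$, in $O(n^3\log n)$ time.
\end{theorem}

\begin{proof}
The outer loop runs $\log_2N$ times, and its values of $k$ sum to less than
$2N=O(n)$. By Lemma~\ref{lem:time} it takes $O(n^3\log n)$ time in all.

When it ends, $k=1$ and each bundle is a single edge. By
Lemma~\ref{lem:invariant}, $p_\lambda(v)$ is then equal on $I$ to the weight
of the edge $(s,v)$ of $H$, a known linear function. Substituting these
functions into \eqref{eq:potential} gives $O(n^2)$ linear inequalities in the
one variable $\lambda$. By Lemma~\ref{lem:candidate} their solutions in $I$
are exactly the feasible values in $I$, of which $\lambda^*$ is the least.
Line~\ref{line:return} finds it in $O(n^2)$ time, as the largest of the lower
bounds imposed by $I$ and by the inequalities. \qed
\end{proof}

A general $\lambda$-graph can fail to have a least feasible value, but only
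if no value or every value is feasible, since each of its finitely many
simple cycles imposes a weak linear inequality on $\lambda$.
Line~\ref{line:return} recognizes both cases: in the first it finds no
solution, and in the second its solutions are unbounded below.

\section{Conclusion}

We can now state the theorem of Eppstein and Wortman with the improved bound.

\begin{theorem}
For any metric space $(S,d)$ with $n$ points, one can construct in
$O(n^3\log n)$ time a nonnegatively weighted star with leaf set $S$ that
decreases no distance of $S$ and has minimum dilation among all such stars.
\end{theorem}

\begin{proof}
Build $G_S$ in $O(n^2)$ time. By Lemma~\ref{lem:reduction}, its least
feasible value is the optimal dilation $\lambda^*$.
Theorem~\ref{thm:search} supplies a potential $p$ for $\lambda^*$, and by
Lemma~\ref{lem:reduction} the lengths $c_v=(p(v^+)-p(v^-))/2$ form an optimal
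star. Its distances, being shortest path lengths, satisfy the triangle
inequality. \qed
\end{proof}

Linear-time selection is the only cited result on which the proof depends,
and the original bound does not need it. If medians are found by sorting, a
pass in Lemma~\ref{lem:time} costs $O(x\log n+kn^2)$, and the total time is
$O(n^3\log^2 n)$.

\end{document}
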